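\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remarkx}[theorem]{Remark}
\newenvironment{remark}{\pushQED{\qed}\remarkx}{\popQED\endremarkx}

\newcommand{\mc}{\mathcal}
\newcommand{\mm}{\mathfrak m}
\newcommand{\nn}{\mathfrak n}
\newcommand{\G}{\mathbb G}
\newcommand{\HH}{\mathbb H}
\newcommand{\id}{\operatorname{id}}
\newcommand{\lin}{\operatorname{lin}}
\newcommand{\op}{{\operatorname{op}}}
\newcommand{\Tr}{{\operatorname{Tr}}}
\newcommand{\HS}{\operatorname{HS}}
\newcommand{\vnten}{\bar\otimes}
\newcommand{\qaut}{\operatorname{QAut}}

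\begin{document}
\title{Quantum graphs on arbitrary von Neumann algebras:\\ equivalent definitions and quantum automorphism groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend Daws's equivalence between quantum adjacency matrices and operator bimodules, and his equivalence between their quantum symmetries, from finite-dimensional $C^*$-algebras to arbitrary von Neumann algebras with arbitrary normal semifinite faithful weights. We define Schur idempotent adjacency operators directly, and show that they biject with Hilbert--Schmidt bimodules, with no condition on degrees. A weight-preserving action of a locally compact quantum group commutes with the adjacency operator exactly when it preserves the bimodule. The associated weak$^*$-closed bimodules distinguish all adjacency operators if and only if the algebra is a product of matrix algebras. We then determine which quantum automorphism groups occur. A compact quantum group is the quantum automorphism group of a finite quantum graph if and only if its Hopf $*$-algebra is finitely presented, and an operator system in a matrix algebra then suffices. Every locally compact quantum group is the quantum automorphism group of an undirected quantum graph on some von Neumann algebra.
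\end{abstract}

\section{Introduction}

A \emph{quantum graph} is a graph whose algebra of functions on the vertices is allowed to be non-commutative. There are two ways to say what its edges are. In zero-error communication, \cite{dsw}, and in Weaver's theory of quantum relations, \cite{weaver}, they form a space of operators. In \cite{mrv}, and then \cite{bcehpsw, matsuda}, they are recorded by an adjacency matrix. Examples are easier to write down in the first language, while quantum automorphism groups are defined in the second.

For a finite-dimensional $C^*$-algebra $B$ with any faithful state, Daws built a dictionary between these languages in \cite{daws}. We are concerned with its two main entries:
\begin{itemize}
\item Self-adjoint, undirected Schur idempotents on $L^2(B)$ biject with the projections in $B\otimes B^\op$ fixed by the swap map and the modular group, and with the self-adjoint $B'$-bimodules fixed by the modular group, \cite[Theorem~5.17]{daws}.
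\item A state-preserving coaction of a compact quantum group commutes with such a matrix if and only if it preserves the $B'$-bimodule which the matrix generates in $\mc B(L^2(B))$, \cite[Theorem~9.18]{daws}.
\end{itemize}
That paper leaves open what an infinite-dimensional adjacency matrix should be, and whether the second result has a version on Hilbert spaces other than $L^2(B)$. It also suggests using the second result to find out which quantum groups are quantum automorphism groups.

There has been progress since. Wasilewski, \cite{was}, removed the symmetry assumptions from the first result, identified the swap map with the KMS adjoint, and treated infinite products of matrix algebras; see \cite{daws3} for relations between two algebras. For a general von Neumann algebra $M$ with a weight, Daws showed in \cite{daws2} that projections in $M\vnten M^\op$ biject with bimodules of Hilbert--Schmidt operators, and attached a completely positive map to each \emph{integrable} projection. A direct formulation of Schur idempotency, and the passage to weak$^*$-closed bimodules, are there left as difficulties. On the side of symmetries, quantum automorphism groups of connected, locally finite graphs and quantum graphs are constructed in \cite{rv, rollier}, and a notion of invariant quantum relation is studied in \cite{gp}. Brannan, Gromada, Matsuda, Skalski and Wasilewski, \cite{bgmsw}, proved that each \emph{finite} quantum group is the quantum automorphism group of a finite quantum graph. They left open whether this holds for every compact matrix quantum group.

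In this paper we prove both entries of the dictionary for all von Neumann algebras, all weights and all locally compact quantum groups, and we use them to settle the realisation problem.

Section~\ref{sec:adj} defines quantum adjacency operators by a Schur idempotency axiom. In Section~\ref{sec:equiv} we show that they biject with \emph{all} projections in $M\vnten M^\op$, and so with all Hilbert--Schmidt bimodules, Theorem~\ref{thm:equiv}. We then identify the self-adjoint ones, Theorem~\ref{thm:undir}. Together these results generalise \cite[Theorem~5.17]{daws}. One would like to use Weaver's weak$^*$-closed bimodules here. Theorem~\ref{thm:sharp} shows that, whatever the weight, taking weak$^*$-closures loses information unless $M$ is a product of matrix algebras.

Section~\ref{sec:qaut} contains our generalisation of \cite[Theorem~9.18]{daws}, which is Theorem~\ref{thm:action}. The graph may be directed, and $M$ may act on any Hilbert space. The Hilbert--Schmidt form of the result needs no hypothesis on the graph. The form which uses bounded operators holds for all graphs when the weight is a state, and we show by example that it needs some hypothesis in general.

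In Section~\ref{sec:frucht} we show that a compact quantum group comes from a finite quantum graph exactly when its Hopf $*$-algebra is finitely presented, Theorem~\ref{thm:frucht_fin}. So for finite graphs the question from \cite{bgmsw} has a negative answer, and finite presentation is the only obstruction. With infinite graphs there is no obstruction at all: every locally compact quantum group occurs, Theorem~\ref{thm:frucht_lc}.

\subsection{Notational conventions}

Inner-products are linear on the right, and $\omega_{\xi,\eta}(x)=(\xi|x\eta)$. The Hilbert--Schmidt operators $\HS(K)$ are identified with $K\otimes\overline K$ by $|\xi\rangle\langle\eta|\leftrightarrow\xi\otimes\overline\eta$, and $x^\top\overline\xi=\overline{x^*\xi}$. Nothing is assumed to be separable.

Throughout, $M\subseteq\mc B(K)$ is a von Neumann algebra with commutant $M'$, and $\varphi$ is a normal semifinite faithful weight on $M$. Our reference for weights is \cite{tak}. Set $\nn=\{a\in M:\varphi(a^*a)<\infty\}$ and $\mm=\lin\nn^*\nn$. Let $\Lambda:\nn\to H$ be the GNS map, and let $J,\nabla,(\sigma_t)$ be the modular data.

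An element $y^\op\in M^\op$ acts on $\overline K$ as $y^\top$, and on $H$ as $Jy^*J$. Thus $e\in M\vnten M^\op$ acts on both $\HS(K)$ and $K\otimes H$. On the latter space, $M\vnten M^\op$ is the commutant of $M'\vnten M$. For $\mu,\nu\in M_*$ we write $e(\mu,\nu)=(\mu\otimes\nu^\op)(e)$, and define the swap map by $\Sigma(e)(\mu,\nu)=e(\nu,\mu)$.

We shall often use the linear map $\mm\to M_*;\ x\mapsto\varphi_x$, given by
\[ \varphi_{a^*b}(y)=(\Lambda(a)|y^\op\Lambda(b)) \qquad (a,b\in\nn,\ y\in M). \]
The standard identity $JaJ\Lambda(b)=bJ\Lambda(a)$, for $a,b\in\nn$, shows that this is well-defined and that
\begin{equation}\label{eq:sym}
\varphi_x(y)=\varphi_y(x) \qquad (x,y\in\mm).
\end{equation}
The functionals $\varphi_x$ are norm dense in $M_*$. If $x\geq0$ then $\varphi_x\geq0$ and $\|\varphi_x\|=\varphi(x)$.

\section{Quantum adjacency operators}\label{sec:adj}

Suppose for a moment that $M$ is finite-dimensional, with multiplication map $m$, and let $(\Lambda(x_i))$ be an orthonormal basis of $H$. Then $m^*\Lambda(a^*b)=\sum_i\Lambda(a^*x_i)\otimes\Lambda(x_i^*b)$, since both sides have inner-product $\varphi(y^*x^*a^*b)$ with $\Lambda(x)\otimes\Lambda(y)$. (A similar formula is used in \cite{rollier}.) So the axiom $m(A\otimes A)m^*=A$ says that $\sum_iA(a^*x_i)A(x_i^*b)=A(a^*b)$. In this form it makes sense in general, even though $m^*$ does not.

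Let $A:\mm\to M$ be linear. Given a finite-dimensional subspace $F\subseteq\nn$, choose a basis $(x_i)$ of $F$ with $(\Lambda(x_i))$ orthonormal, and set
\[ A_F(a,b)=\sum_iA(a^*x_i)A(x_i^*b) \qquad (a,b\in\nn). \]
This does not depend on the basis. We direct the subspaces $F$ by inclusion.

\begin{definition}\label{defn:adj}
A \emph{quantum adjacency operator} on $(M,\varphi)$ is a linear map $A:\mm\to M$ such that:
\begin{enumerate}
\item $A(x^*)=A(x)^*$ for $x\in\mm$;
\item $\lim_FA_F(a,b)=A(a^*b)$ in the weak$^*$-topology, for $a,b\in\nn$.
\end{enumerate}
We call $(M,\varphi,A)$ a \emph{quantum graph}. It is \emph{finite} if $M$ is finite-dimensional, and has \emph{bounded degree} if there is $C$ with $\|A(x)\|\leq C\|x\|$ for all positive $x\in\mm$.
\end{definition}

No positivity or continuity is assumed. In finite dimensions these operators are the real Schur idempotents of \cite{daws, matsuda}.

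To discuss symmetry, let $\mc T$ be the Tomita algebra, consisting of the entire elements $a$ with $\sigma_z(a)\in\nn\cap\nn^*$ for all $z\in\mathbb C$, and set $\mm_0=\lin\mc T^*\mc T$. For $y\in\mm_0$ and $x\in M$ we write
\[ \varphi(xy)=\varphi_{\sigma_{i/2}(y)}(x), \qquad \varphi(yx)=\varphi_{\sigma_{-i/2}(y)}(x). \]
By the KMS condition these are true equalities when $x\in\mm_0$, so we have only extended them by normality.

\begin{definition}
A quantum adjacency operator $A$ is \emph{undirected} if $\varphi_y(A(x))=\varphi_x(A(y))$ for $x,y\in\mm$. It is \emph{self-adjoint} if $\varphi(A(x)y)=\varphi(xA(y))$ for $x,y\in\mm_0$.
\end{definition}

The first condition is the KMS symmetry of \cite{was}. In finite dimensions the second says that $A$ is self-adjoint on $L^2(M)$. By \cite[Remark~5.22]{daws}, the self-adjoint quantum adjacency operators are then exactly the operators in \cite[Theorem~5.17]{daws}.

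In the classical situation $M=L^\infty(\Omega,\mu)$, with $\mu$ a $\sigma$-finite measure, Theorem~\ref{thm:equiv} will show that $A$ is integration against a $\{0,1\}$-valued kernel on $\Omega\times\Omega$. Vertices of infinite degree are allowed. When $\mu$ has no atoms the diagonal is null, which is why we impose no axiom about loops.

\section{Equivalence of definitions}\label{sec:equiv}

We first link adjacency operators to projections and Hilbert--Schmidt bimodules, and then see how far bounded operators can be used instead.

\subsection{From adjacency operators to subspaces}

Call a linear map $A:\mm\to M$ \emph{completely positive} if the matrix $(A(a_k^*a_l))$ is positive for each finite family $(a_k)$ in $\nn$. Let $\mc I$ be the convex set of those $A$ for which both $A$ and $\varphi(\cdot)1-A$ are completely positive.

\begin{theorem}\label{thm:equiv}
The relations
\begin{equation}\label{eq:Ae}
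(\xi|A(a^*b)\eta)=\big(\xi\otimes\Lambda(a)\big|e(\eta\otimes\Lambda(b))\big) \qquad (a,b\in\nn,\ \xi,\eta\in K)
\end{equation}
and $V=e(\HS(K))$ give bijections between:
\begin{enumerate}
\item quantum adjacency operators $A$ on $(M,\varphi)$;
\item projections $e\in M\vnten M^\op$;
\item closed subspaces $V\subseteq\HS(K)$ with $M'VM'\subseteq V$.
\end{enumerate}
Furthermore, the quantum adjacency operators are exactly the extreme points of $\mc I$.
\end{theorem}
\begin{proof}
Any linear map $A:\mm\to M$ defines a sesquilinear form $[\cdot|\cdot]$ on the algebraic tensor product $K\odot\Lambda(\nn)$, by $[\xi\otimes\Lambda(a)|\eta\otimes\Lambda(b)]=(\xi|A(a^*b)\eta)$. We have $A\in\mc I$ exactly when $0\leq[v|v]\leq\|v\|^2$ for all $v$. In that case \eqref{eq:Ae} defines a positive contraction $e$ on $K\otimes H$. It commutes with $M'\otimes1$ because $A$ maps into $M$, and with $1\otimes M$ because $a^*(xb)=(x^*a)^*b$. Hence $e\in M\vnten M^\op$. Conversely, any positive contraction $e\in M\vnten M^\op$ arises from $A(x)=(\id\otimes\varphi_x^\op)(e)$. So $\mc I$ is affinely isomorphic to the positive part of the unit ball of $M\vnten M^\op$, whose extreme points are the projections.

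Let $A\in\mc I$, which is clearly $*$-preserving, and let $P_F$ be the projection of $H$ onto $\Lambda(F)$. Then
\[ A_F(a,b)=(\id\otimes\omega_{\Lambda(a),\Lambda(b)})\big(e(1\otimes P_F)e\big)
\longrightarrow(\id\otimes\omega_{\Lambda(a),\Lambda(b)})(e^2). \]
So $A$ is a quantum adjacency operator if and only if $e^2=e$.

We next show that every quantum adjacency operator lies in $\mc I$. For $v=\sum_l\xi_l\otimes\Lambda(a_l)$, the first axiom gives
\[ q_F(v):=\sum_{k,l}(\xi_k|A_F(a_k,a_l)\xi_l)=\sum_i\Big\|\sum_lA(x_i^*a_l)\xi_l\Big\|^2. \]
This increases with $F$, and by the second axiom its limit is $[v|v]$. Hence $0\leq q_F(v)\leq[v|v]$. Choose $F$ containing each $a_l$, and write $v=\sum_i\zeta_i\otimes\Lambda(x_i)$. By Cauchy--Schwarz,
\[ [v|v]=\sum_i\Big(\zeta_i\Big|\sum_lA(x_i^*a_l)\xi_l\Big)\leq\|v\|\,q_F(v)^{1/2}\leq\|v\|\,[v|v]^{1/2}. \]
So $[v|v]\leq\|v\|^2$, and $A\in\mc I$.

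Finally, the closed $M'$-bimodules in $\HS(K)$ are the closed invariant subspaces of $M'\vnten(M')^\op$, whose commutant is $M\vnten M^\op$.
\end{proof}

The last step is as in \cite{daws, daws2}, and the first is a version for weights of Arveson's Radon--Nikodym argument, \cite{arv1}. From now on $A$, $e$ and $V$ are linked in this way. Notice that \eqref{eq:Ae} can be written as $\mu(A(x))=e(\mu,\varphi_x)$, and that $1-e$ corresponds to the \emph{complement} $A^c=\varphi(\cdot)1-A$.

In the following, $q$ is any positive injective self-adjoint operator on $K$ with $\sigma_t(x)=q^{it}xq^{-it}$ for $x\in M$. A spatial derivative of $\varphi$ is such an operator, and if $K=H$ we may take $q=\nabla$. We let $\sigma_t$ act on $M^\op$ by $y^\op\mapsto\sigma_t(y)^\op$.

\begin{theorem}\label{thm:undir}
We have that $A$ is undirected if and only if $\Sigma(e)=e$, if and only if $V^*=V$. Furthermore, the following are equivalent:
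\begin{enumerate}
\item $A$ is self-adjoint;
\item $\Sigma(e)=e$, and $(\sigma_t\otimes\sigma_t)(e)=e$ for all $t\in\mathbb R$;
\item $V^*=V$, and $q^{it}Vq^{-it}=V$ for all $t\in\mathbb R$.
\end{enumerate}
\end{theorem}
\begin{proof}
Let $J_0$ be the adjoint operation on $\HS(K)$. Then $J_0fJ_0=\Sigma(f^*)$ for elementary tensors $f$, and so for all $f\in M\vnten M^\op$. Thus $\Sigma(e)$ is the projection onto $V^*$. Similarly, the unitary $w\mapsto q^{it}wq^{-it}$ on $\HS(K)$ implements $\sigma_t\otimes\sigma_t$. This deals with all the conditions on $V$.

Set $b(y,x)=\varphi_y(A(x))=e(\varphi_y,\varphi_x)$. As $\{\varphi_x:x\in\mm_0\}$ is dense in $M_*$, we have $\Sigma(e)=e$ exactly when $b$ is symmetric, on $\mm$ or equivalently on $\mm_0$. This proves the first claim.

Self-adjointness says that $b(\sigma_{i/2}(y),x)=b(\sigma_{-i/2}(x),y)$ on $\mm_0$, or equivalently that
\begin{equation}\label{eq:sa}
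b(\sigma_{i/2}(y),\sigma_{i/2}(x))=b(x,y) \qquad (x,y\in\mm_0).
\end{equation}
For $x=a^*c$ with $a,c\in\mc T$, we have $\varphi_{\sigma_z(x)}(u)=(\nabla^{i\overline z}\Lambda(a)|u^\op\nabla^{iz}\Lambda(c))$. Hence, for $x,y\in\mm_0$, the function $g(z)=b(\sigma_z(x),\sigma_z(y))$ is entire, and is bounded on horizontal strips. As $\varphi_{\sigma_t(x)}=\varphi_x\circ\sigma_{-t}$, all these functions are constant exactly when $e$ is fixed by every $\sigma_t\otimes\sigma_t$.

If \eqref{eq:sa} holds, then applying it twice gives $g(z+i)=g(z)$. So $g$ is constant by Liouville's theorem, and \eqref{eq:sa} now says that $b$ is symmetric. Conversely, if $b$ is symmetric and every $g$ is constant, then \eqref{eq:sa} holds.
\end{proof}

\begin{remark}
In finite dimensions our $e$ is $\Psi'_{0,1/2}(A)$ in the notation of \cite{daws}. This agrees with $\Psi'_{1/2,0}(A)$ when it is fixed by the modular group. So Theorems~\ref{thm:equiv} and~\ref{thm:undir} contain \cite[Theorem~5.17]{daws}.
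\end{remark}

\subsection{Bimodules of bounded operators}

Call a bounded map $t:K\otimes H\to K$ an \emph{intertwiner} if $t(1\otimes x)=xt$ for all $x\in M$. As $M$ acts faithfully on $K$, the intertwiners separate the points of $K\otimes H$.

\begin{definition}
Let $E$ be the space of those $T\in\mc B(K)$ for which $\xi\otimes\Lambda(a)\mapsto aT\xi$ extends to a bounded map $\hat T:K\otimes H\to K$, necessarily an intertwiner. The \emph{Kraus bimodule} of $A$ is
\[ E_A=\{T\in E:\hat T=\hat Te\}, \]
and $S_A$ is its weak$^*$-closure. We say that $A$ has \emph{enough Kraus operators} if $\bigcap_{T\in E_A}\ker\hat T=\ker e$.
\end{definition}

By \eqref{eq:Ae}, $T\in E_A$ exactly when $x\mapsto CA(x)-T^*xT$ is completely positive for some $C>0$. So $E_A$ is an $M'$-bimodule, and $S_A$ is a quantum relation in the sense of \cite{weaver}. Up to taking adjoints, $E_A$ is the bimodule studied in \cite{daws2}. The next proposition is close to results there, and we prove the form we need. Following \cite{kornell}, we call $M$ \emph{hereditarily atomic} if it is a product of finite-dimensional matrix algebras.

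\begin{proposition}\label{prop:kraus}
Let $A$ be a quantum adjacency operator.
\begin{enumerate}
\item If $A$ has bounded degree, there is a unique bounded $\Gamma:K\to K\otimes H$ with $(1\otimes a)\Gamma\xi=e(\xi\otimes\Lambda(a))$ for $a\in\nn$, $\xi\in K$. Then $E_A=\{t\Gamma:t\text{ is an intertwiner}\}$, and $A$ has enough Kraus operators.
\item If $M$ is hereditarily atomic, then $A$ has enough Kraus operators, and $E_A=S_A\cap E$.
\end{enumerate}
\end{proposition}
\begin{proof}
Smoothing an approximate identity with the modular group gives a net of contractions $(u_k)$ in $\nn$ with $\Lambda(au_k)\to\Lambda(a)$ for all $a\in\nn$; see \cite[Lemma~9]{terp}. If $A$ has bounded degree, the maps $\xi\mapsto e(\xi\otimes\Lambda(u_k))$ are uniformly bounded, as they have norm $\|A(u_k^*u_k)\|^{1/2}$. Any weak limit point serves as $\Gamma$, and $\Gamma$ is unique as $\nn$ is weak$^*$-dense in $M$.

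For an intertwiner $t$ we have $at\Gamma\xi=te(\xi\otimes\Lambda(a))$, so $t\Gamma\in E_A$ and $\widehat{t\Gamma}=te$. Taking $t=\hat T$ shows that each $T\in E_A$ equals $\hat T\Gamma$. If $tev=0$ for all $t$ then $ev=0$, so there are enough Kraus operators.

Now let $M$ be hereditarily atomic, and let $z$ be a minimal central projection. The projection $e(1\otimes z)$ corresponds to $A(z\,\cdot)$, which has bounded degree, and whose Kraus bimodule lies in $E_A$. Letting $z$ vary shows that $A$ has enough Kraus operators.

Let $(\Lambda(x_r))$ be an orthonormal basis of the finite-dimensional space $zH$. For any $T\in\mc B(K)$ we have $zT\in E$, with $\widehat{zT}(\xi\otimes h)=\sum_r(\Lambda(x_r)|h)x_rT\xi$. This is weak$^*$-continuous in $T$, so $\widehat{zT}(1-e)=0$ for all $T\in S_A$. If also $T\in E$, then $\widehat{zT}=z\hat T$. Summing over $z$ gives $T\in E_A$.
\end{proof}

\begin{remark}\label{rem:state}
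Let $\varphi$ be a state. Every $A$ then has bounded degree, as $A\in\mc I$, and $\Gamma\xi=e(\xi\otimes\Lambda(1))$. Suppose also that $K=H$. The intertwiners $t(\xi\otimes h)=(\Lambda(1)|y\xi)y'h$, for $y,y'\in M'$, span a weak$^*$-dense space of intertwiners. For these, $t\Gamma=y'T_0y$, where by \eqref{eq:Ae} the operator $T_0$ is given by $(\Lambda(a)|T_0\Lambda(b))=(\Lambda(A(a))|\Lambda(b))$. So $S_A$ is the weak$^*$-closed $M'$-bimodule generated by the adjoint of $A$, viewed as an operator on $H$. For finite, self-adjoint $A$, we conclude that $E_A=S_A$ is the bimodule called $S_0$ in \cite[Theorem~9.18]{daws}.
\end{remark}

\begin{remark}\label{rem:BK}
Let $M=\mc B(K)$, so that $\varphi=\Tr(Q\,\cdot)$ for a positive injective $Q$, perhaps unbounded. Then $H=\HS(K)$, and $\Lambda(a)$ is the closure of $aQ^{1/2}$. In $K\otimes H=K\otimes K\otimes\overline K$, the algebra $1\otimes M$ acts on the middle leg, and $e$ on the outer legs. So the intertwiners are the maps $t_w(\xi\otimes h)=hw^*\xi$ for $w\in\HS(K)$, and $t_w=t_we$ exactly when $w\in V$. Testing on rank-one $a\in\nn$ shows that $t_w=\hat T$ implies $T=Q^{1/2}w^*$, and the converse is immediate. Thus
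\begin{equation}\label{eq:BK}
E_A=\{Q^{1/2}w^*:w\in V,\ w^*(K)\subseteq D(Q^{1/2})\}.
\end{equation}
In particular, if $K$ is finite-dimensional, then each subspace $S\subseteq\mc B(K)$ equals $E_A$ for a unique $A$. If $(T_k)$ is an orthonormal basis of $S$ for the inner-product $\Tr(T^*Q^{-1}T')$, then $e=\sum_k\hat T_k^*\hat T_k$, and so $A(x)=\sum_kT_k^*xT_k$.
\end{remark}

It is known that weak$^*$-closed bimodules behave well for hereditarily atomic algebras, \cite{was, daws2}, and examples in \cite{daws2} show that they need not do so in general. We now show that they fail for every other algebra and every weight. The subset of the torus used below is of a kind familiar from operator synthesis, \cite{arv2}.

\begin{theorem}\label{thm:sharp}
The map $A\mapsto S_A$, on the quantum adjacency operators of $(M,\varphi)$, is injective if and only if $M$ is hereditarily atomic.
\end{theorem}
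\begin{proof}
If $M$ is hereditarily atomic, Proposition~\ref{prop:kraus} shows that $S_A$ determines $E_A$, which determines $\ker e$. Otherwise, $M$ has either a direct summand $\mc B(K_0)$ with $K_0$ infinite-dimensional, or a non-zero direct summand with no minimal projections.

In the first case we consider only graphs supported on this summand, which acts on a subspace $K_0\otimes K_1$ of $K$. By the bimodule property, $S_A=S_A^0\vnten\mc B(K_1)$, where $S_A^0$ is formed using $K_0$. So we may assume that $M=\mc B(K)$, and use \eqref{eq:BK}. If $Q$ is unbounded, choose $\zeta\notin D(Q^{1/2})$ and set $V=\mathbb C|\zeta\rangle\langle\zeta|$. Then $S_A=\{0\}$, just as for $V=\{0\}$. If $Q$ is bounded, choose $w_0\in\HS(K)$ which is not trace-class, and set $V=\{w_0\}^\perp$. If a trace-class operator $s$ annihilates $E_A$, then $sQ^{1/2}\in V^\perp=\mathbb Cw_0$. This forces $sQ^{1/2}=0$, and so $s=0$. Hence $S_A=\mc B(K)$, just as for $V=\HS(K)$.

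In the second case, the summand contains a non-zero projection $p$ with $\varphi(p)<\infty$, and $pMp$ contains a copy $D$ of $L^\infty(\mathbb T)$ with unit $p$. Here $\mathbb T=\mathbb R/2\pi\mathbb Z$, and we identify $D\vnten D^\op$ with $L^\infty(\mathbb T^2)$. Let $C\subseteq\mathbb T$ be closed and nowhere dense, of positive measure, and set $Y=\{(r,s):r-s\in C\}$. Let $f\in D\vnten D^\op$ be any non-zero projection supported in $Y$. Set
\[ e_1=p\otimes p^\op, \qquad e_2=e_1-f, \qquad \Omega=J\Lambda(p). \]
The associated operators $A_1,A_2$ have bounded degree, as $A_2(x)\leq A_1(x)=\varphi_p(x)p$ for $x\geq0$. Since $a\Omega=p^\op\Lambda(a)$, we have $\Gamma_k\xi=e_k(\xi\otimes\Omega)$. Clearly $S_{A_2}\subseteq S_{A_1}$, and we claim that equality holds.

Let $\chi=\sum_n\omega_{\eta_n,\xi_n}$, where $\sum_n\|\eta_n\|\|\xi_n\|<\infty$, annihilate $E_{A_2}$. We must show that $\chi(t\Gamma_1)=0$ for each intertwiner $t$. By linearity and weak$^*$-density, we may suppose that $t(\xi\otimes h)=(\zeta|\xi)t_0h$, where $\zeta\in K$ and $t_0:H\to K$ is an $M$-module map. Define a normal functional on $L^\infty(\mathbb T^2)$ by
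\[ \theta(g)=\sum_n\big(\eta_n\big|tg(\xi_n\otimes\Omega)\big), \quad\text{so that}\quad
\theta(c\otimes d^\op)=\sum_n(\zeta|c\xi_n)(t_0^*\eta_n|d^\op\Omega). \]
As $tg$ is an intertwiner, $\theta(ge_2)=\chi(tg\Gamma_2)=0$. So the density of $\theta$ vanishes off $Y$.

Let $h_1^2$ and $h_2^2$, with $h_1,h_2\geq0$, be the densities of $c\mapsto(\zeta|c\zeta)$ and $d\mapsto(\Omega|d^\op\Omega)$. By Cauchy--Schwarz, $c\mapsto(\zeta|c\xi_n)$ has density $h_1u_n$, where $\|u_n\|_2\leq\|\xi_n\|$ and $u_n$ vanishes wherever $h_1$ does. Likewise $d\mapsto(t_0^*\eta_n|d^\op\Omega)$ has density $h_2v_n$, where $\|v_n\|_2\leq\|t_0^*\eta_n\|$ and $v_n$ vanishes wherever $h_2$ does. Thus $\theta$ has density $(h_1\otimes h_2)k$, where $k=\sum_nu_n\otimes v_n$, and $k$ vanishes almost everywhere off $Y$. For $j\in\mathbb Z$, the function
\[ r\mapsto\sum_n\int_{\mathbb T}u_n(s+r)v_n(s)e^{ijs}\,ds \]
is continuous, being a uniformly convergent sum of convolutions of $L^2$ functions. It agrees almost everywhere with $\int k(s+r,s)e^{ijs}\,ds$. It therefore vanishes almost everywhere on the dense open set $\mathbb T\setminus C$, and hence identically. As $j$ was arbitrary, $k=0$. So $\theta=0$, and $\chi(t\Gamma_1)=\theta(e_1)=0$, as required.
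\end{proof}

\section{Quantum automorphisms of quantum graphs}\label{sec:qaut}

Let $\G$ be a locally compact quantum group, \cite{kv1, kv2}, with von Neumann algebra $L^\infty(\G)$, predual $L^1(\G)$, coproduct $\Delta$, unitary antipode $R$ and scaling group $(\tau_t)$. We write $\mu*\nu=(\mu\otimes\nu)\Delta$ and $\mu R=\mu\circ R$, so that $(\mu*\nu)R=\nu R*\mu R$. We shall use that $\Delta(x)=x\otimes1$ only for scalar $x$, and that the elements $(\mu\otimes\id)\Delta(x)$ span a weak$^*$-dense subspace of $L^\infty(\G)$.

An \emph{action} of $\G$ on $M$ is an injective normal unital $*$-homomorphism $\alpha:M\to M\vnten L^\infty(\G)$ with $(\alpha\otimes\id)\alpha=(\id\otimes\Delta)\alpha$. We set $\alpha_\omega=(\id\otimes\omega)\alpha$ for $\omega\in L^1(\G)$, and call $x$ \emph{fixed} if $\alpha(x)=x\otimes1$.

\begin{definition}
An action $\alpha$ \emph{preserves $\varphi$} if $\varphi(\alpha_\omega(x))=\omega(1)\varphi(x)$ for all positive $x\in\mm$ and positive $\omega\in L^1(\G)$. It is an \emph{action on $(M,\varphi,A)$} if in addition $\alpha_\omega(A(x))=A(\alpha_\omega(x))$ for all $x\in\mm$ and $\omega\in L^1(\G)$.
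\end{definition}

For finite graphs and compact $\G$, this is \cite[Definition~9.7]{daws}.

\subsection{Unitary implementations}

A \emph{unitary corepresentation} on a Hilbert space $K_0$ is a unitary $U\in\mc B(K_0)\vnten L^\infty(\G)$ with $(\id\otimes\Delta)(U)=U_{12}U_{13}$. Write $\pi(\omega)=(\id\otimes\omega)(U)$. Call $\omega$ \emph{entire} if $t\mapsto\omega\circ\tau_t$ extends to an entire function $z\mapsto\omega_z$; such functionals are dense in $L^1(\G)$. The antipode $R\tau_{-i/2}$ sends each coefficient of $U$ to the corresponding coefficient of $U^*$, see \cite{kus}. With $\overline\omega(x)=\overline{\omega(x^*)}$, this gives
\begin{equation}\label{eq:star}
\pi(\omega)^*=\pi\big((\overline\omega R)_{-i/2}\big) \qquad (\omega\text{ entire}).
\end{equation}

The next two lemmas are known in various forms. For invariant subspaces and isometric corepresentations see \cite{bds}, and for unitary implementations see \cite{vaes}, whose method we follow, and also \cite{kraj}. We give proofs to fit our conventions.

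\begin{lemma}\label{lem:reducing}
Let $U$ be a unitary corepresentation on $K_0$, and let $P\in\mc B(K_0)$ be a projection. If $U(P\otimes1)U^*\leq P\otimes1$, or if $U(P\otimes1)U^*\geq P\otimes1$, then equality holds.
\end{lemma}
\begin{proof}
In the first case $P(K_0)$ is invariant under every $\pi(\omega)$. By \eqref{eq:star} and density, it is also invariant under every $\pi(\omega)^*$. So $P\otimes1$ commutes with $U$. In the second case, consider $1-P$.
\end{proof}

\begin{lemma}\label{lem:impl}
Let $\alpha$ preserve $\varphi$. There is a unitary corepresentation $U$ on $H$ with $\pi(\omega)\Lambda(a)=\Lambda(\alpha_\omega(a))$ for $a\in\nn$. For $y\in M$, $x\in\mm$ and $\omega\in L^1(\G)$, we have
\begin{gather}
U(y\otimes1)U^*=\alpha(y), \qquad U^*(y^\op\otimes1)U=(\op\otimes R)\alpha(y), \label{eq:impl}\\
\varphi_{\alpha_\omega(x)}=\varphi_x\circ\alpha_{\omega R}. \label{eq:kms}
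\end{gather}
\end{lemma}
\begin{proof}
Let $(f_j)$ be an orthonormal basis of $L^2(\G)$, and write $\alpha_{\eta',\eta}$ for $\alpha_{\omega_{\eta',\eta}}$. For $a\in\nn$ we have $\sum_j\alpha_{f_j,\eta}(a)^*\alpha_{f_j,\eta}(a)=\alpha_{\eta,\eta}(a^*a)\in\mm$. So we may set
\[ U(\Lambda(a)\otimes\eta)=\sum_j\Lambda(\alpha_{f_j,\eta}(a))\otimes f_j. \]
By normality of $\varphi$, and polarisation in $a$ and $\eta$,
\begin{equation}\label{eq:UU}
\big(U(\Lambda(a)\otimes\eta')\big|(y^\op\otimes1)U(\Lambda(b)\otimes\eta)\big)=\varphi_{\alpha_{\eta',\eta}(a^*b)}(y).
\end{equation}
Taking $y=1$ shows that $U$ extends to an isometry. Its slices are as stated, so $U\in\mc B(H)\vnten L^\infty(\G)$. As $\alpha_\omega\alpha_\mu=\alpha_{\omega*\mu}$, we have $(\id\otimes\Delta)(U)=U_{12}U_{13}$. As $\alpha_{f_j,\eta}(ya)=\sum_k\alpha_{f_j,f_k}(y)\alpha_{f_k,\eta}(a)$ and $\Lambda$ is closed, we have $U(y\otimes1)=\alpha(y)U$.

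The projection $P=UU^*$ satisfies $(\id\otimes\Delta)(P)=U_{12}P_{13}U_{12}^*\leq P\otimes1$. Since $\Delta$ is implemented by the right regular corepresentation, Lemma~\ref{lem:reducing} gives equality. Hence $P=p\otimes1$ for some $p$, and $U(p\otimes1)U^*=UU^*$. So $p=1$, and $U$ is unitary.

Let $T=J\nabla^{1/2}$, the closure of $\Lambda(a)\mapsto\Lambda(a^*)$, and let $\omega$ be entire. From $\alpha_\omega(a)^*=\alpha_{\overline\omega}(a^*)$ we get $\pi(\overline\omega)T\subseteq T\pi(\omega)$. Apply this to an entire $\mu$ and take adjoints, to get $\pi(\mu)^*T^*\subseteq T^*\pi(\overline\mu)^*$. Choose $\mu$ with $(\mu R)_{-i/2}=\overline\omega$. Then \eqref{eq:star} gives $\pi(\omega_{-i})T^*\subseteq T^*\pi(\overline\omega)$. As $\nabla=T^*T$, it follows that $\pi(\omega_{-i})\nabla\subseteq\nabla\pi(\omega)$.

Let $\xi,\eta$ have compact spectral support for $\log\nabla$. The entire function $z\mapsto(\nabla^{i\overline z}\xi|\pi(\omega_z)\nabla^{iz}\eta)$ is bounded on horizontal strips, and by what we have just shown it has period $i$. It is therefore constant, and so $\nabla^{1/2}\pi(\omega)\eta=\pi(\omega_{-i/2})\nabla^{1/2}\eta$. Hence
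\[ \pi(\overline\omega)J\nabla^{1/2}\eta=T\pi(\omega)\eta=J\pi(\omega_{-i/2})\nabla^{1/2}\eta, \]
which gives $J\pi(\overline\omega)J=\pi(\omega_{-i/2})$. Taking adjoints and using \eqref{eq:star}, we find that $J\pi(\overline\omega)^*J=\pi(\overline\omega R)$.

In other words, $(\kappa\otimes R)(U)=U$, where $\kappa(x)=Jx^*J$. Applying the anti-automorphism $\kappa\otimes R$ to the first identity in \eqref{eq:impl} gives the second. Substituting this in \eqref{eq:UU} gives \eqref{eq:kms}.
\end{proof}

\subsection{Quantum automorphisms of operator bimodules}

We now say what it means for an action to preserve a space of operators on the given Hilbert space $K$.

\begin{definition}
An \emph{implementation} of $\alpha$ on $K$ consists of a faithful normal unital representation of $L^\infty(\G)$ on a Hilbert space $L$, and a unitary $X\in\mc B(K\otimes L)$ with $\alpha(x)=X(x\otimes1)X^*$ for $x\in M$. Set
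\[ \gamma(T)=X^*(T\otimes1)X, \qquad \gamma_\omega=(\id\otimes\omega)\gamma \qquad (T\in\mc B(K),\ \omega\in\mc B(L)_*). \]
A subspace $S\subseteq\mc B(K)$ is \emph{invariant} if $\gamma_\omega(S)\subseteq S$ for all $\omega$.
\end{definition}

Implementations exist for every $K$, because two faithful normal representations of $M$ become unitarily equivalent after a large enough amplification. When $K=H$ and $X=U$, the relation $(\kappa\otimes R)(U)=U$ shows that $\gamma$ is the coaction called $\alpha_U^\op$ in \cite{daws}.

If $X$ happens to be a unitary corepresentation, as $U$ is, then so is $X^c=(\top\otimes R)(X)$, on $\overline K$. Hence $X^c_{23}X_{13}$ is a unitary corepresentation on $K\otimes\overline K=\HS(K)$.

\begin{theorem}\label{thm:action}
Let $\alpha$ be a $\varphi$-preserving action of a locally compact quantum group on $M\subseteq\mc B(K)$, with any implementation $X$. For a quantum adjacency operator $A$, consider the conditions:
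\begin{enumerate}
\item\label{a:A} $\alpha$ is an action on $(M,\varphi,A)$;
\item\label{a:e} $e(\mu\circ\alpha_\omega,\nu)=e(\mu,\nu\circ\alpha_{\omega R})$ for all $\mu,\nu\in M_*$ and $\omega\in L^1(\G)$;
\item\label{a:V} (when $X$ is a corepresentation) $V$ is an invariant subspace for $X^c_{23}X_{13}$;
\item\label{a:E} $E_A$ is invariant;
\item\label{a:S} $S_A$ is invariant.
\end{enumerate}
Then always $(\ref{a:A})\Leftrightarrow(\ref{a:e})\Leftrightarrow(\ref{a:V})$ and $(\ref{a:A})\Rightarrow(\ref{a:E})\Rightarrow(\ref{a:S})$. If $A$ has enough Kraus operators, so in particular if $A$ has bounded degree or $\varphi$ is a state, then $(\ref{a:E})\Rightarrow(\ref{a:A})$. If $M$ is hereditarily atomic, then all the conditions are equivalent.
\end{theorem}
\begin{proof}
We have $\mu(\alpha_\omega(A(x)))=e(\mu\circ\alpha_\omega,\varphi_x)$, while \eqref{eq:kms} gives $\mu(A(\alpha_\omega(x)))=e(\mu,\varphi_x\circ\alpha_{\omega R})$. So (\ref{a:A}) and (\ref{a:e}) are equivalent.

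Define two projections $e',e''\in M\vnten M^\op\vnten L^\infty(\G)$. To get $e'$, apply $\alpha$ to the first leg of $e$. To get $e''$, apply the $*$-homomorphism $y^\op\mapsto(\op\otimes R)\alpha(y)$ to the second leg. These do not depend on $K$ or $X$, and (\ref{a:e}) says that $e'=e''$. If $X$ is a corepresentation, then on $K\otimes\overline K\otimes L$ we have $e'=X_{13}e_{12}X_{13}^*$ and $e''=(X^c_{23})^*e_{12}X^c_{23}$. So $e'=e''$ exactly when $e_{12}$ commutes with $X^c_{23}X_{13}$. By Lemma~\ref{lem:reducing}, this is (\ref{a:V}).

Now let $X$ be arbitrary, and set $W=U_{23}X_{13}$ on $K\otimes H\otimes L$. Here $e'=X_{13}e_{12}X_{13}^*$ and, by \eqref{eq:impl}, $e''=U_{23}^*e_{12}U_{23}$. So (\ref{a:e}) says that $e_{12}$ commutes with $W$. We claim that it already follows from
\begin{equation}\label{eq:half}
e_{12}W(1-e_{12})=0.
\end{equation}
Indeed, \eqref{eq:half} says that $W(1-e_{12})W^*\leq1-e_{12}$, that is, $e''\leq e'$. This inequality does not involve $K$ or $X$, so \eqref{eq:half} also holds for $K=H$ and $X=U$. Then $W$ is a unitary corepresentation, and Lemma~\ref{lem:reducing} gives $e'=e''$.

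Let $T\in E$ and $a\in\nn$, and let $\Lambda(a)_2:K\otimes L\to K\otimes H\otimes L$ insert $\Lambda(a)$ in the middle leg. From $\hat T(\xi\otimes\pi(\omega)\Lambda(a))=\alpha_\omega(a)T\xi$ we get $(\hat T\otimes1)U_{23}\Lambda(a)_2=\alpha(a)(T\otimes1)$. Therefore
\[ X^*(\hat T\otimes1)W\Lambda(a)_2=X^*\alpha(a)(T\otimes1)X=(a\otimes1)\gamma(T). \]
Slicing shows that $\gamma_\omega(T)\in E$, with $\widehat{\gamma_\omega(T)}=(\id\otimes\omega)\big(X^*(\hat T\otimes1)W\big)$. Consequently (\ref{a:E}) is equivalent to
\begin{equation}\label{eq:Einv}
(\hat T\otimes1)W(1-e_{12})=0 \qquad (T\in E_A).
\end{equation}
This holds if $e_{12}$ commutes with $W$, so (\ref{a:e}) implies (\ref{a:E}). If $A$ has enough Kraus operators, then \eqref{eq:Einv} implies \eqref{eq:half}, and hence (\ref{a:e}).

As each $\gamma_\omega$ is normal, (\ref{a:E}) implies (\ref{a:S}). We have just seen that $E$ is always invariant. If $M$ is hereditarily atomic, Proposition~\ref{prop:kraus} gives $E_A=S_A\cap E$, so (\ref{a:S}) implies (\ref{a:E}), and it also gives enough Kraus operators.
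\end{proof}

By Remark~\ref{rem:state}, the special case when $M$ is finite-dimensional, $A$ is self-adjoint, $\G$ is compact, $K=H$ and $X=U$ is \cite[Theorem~9.18]{daws}. Notice also that conditions (\ref{a:e}) and (\ref{a:V}), and the proof of their equivalence, make no use of an invariant weight.

\begin{remark}
Neither of the last two claims holds without some hypothesis, even for classical groups. Let $M=\mc B(K)$ with $Q$ unbounded, and let $V=\mathbb C|\zeta\rangle\langle\zeta|$ with $\zeta\notin D(Q^{1/2})$. Then $E_A=\{0\}$ is invariant for the modular action of $\mathbb R$. However, $V$ is not, since $\zeta$ is not an eigenvector of $Q$. So (\ref{a:E}) does not imply (\ref{a:A}).

Next, let $\mathbb T$ act on $L^\infty(\mathbb T)\subseteq\mc B(L^2(\mathbb T))$ by rotation, with the Haar state. In the proof of Theorem~\ref{thm:sharp} take $p=1$, and choose $f$ which is not rotation invariant. Then $A_2$ fails (\ref{a:A}), although $S_{A_2}=S_{A_1}$ is invariant. So (\ref{a:S}) does not imply (\ref{a:A}), even for a tracial state.
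\end{remark}

\section{Which quantum automorphism groups arise}\label{sec:frucht}

We now put the two pictures to work. Bimodules will give the finite graphs, and projections the infinite ones. In both cases we follow the outline of \cite{bgmsw}: find a family of graphs whose common symmetries are $\G$, and merge them into one graph whose pieces can be told apart. The use of degrees to separate the pieces is also taken from \cite{bgmsw}; compare \cite{cw}.

\subsection{Finite quantum graphs}

For a compact quantum group $\G$, let $\mc O(\G)$ be its Hopf $*$-algebra; see \cite{nt}. An action on a finite-dimensional $M$ takes values in $M\otimes\mc O(\G)$. Recall from \cite[Section~9]{daws} that $\G=\qaut(A)$ means the following: $\G$ has an action $\alpha_\G$ on the graph, and each action of a compact quantum group $\HH$ on the graph is $(\id\otimes\theta)\alpha_\G$ for a unique Hopf $*$-homomorphism $\theta:\mc O(\G)\to\mc O(\HH)$.

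\begin{theorem}\label{thm:frucht_fin}
For a compact quantum group $\G$, the following are equivalent:
\begin{enumerate}
\item\label{f:any} $\G$ is the quantum automorphism group of a finite quantum graph;
\item\label{f:fp} $\mc O(\G)$ is finitely presented as an algebra;
\item\label{f:mat} $\G=\qaut(A)$, where $A$ is a self-adjoint quantum adjacency operator on a matrix algebra $\mc B(K)$ with a faithful state, and $S_A\subseteq\mc B(K)$ is an operator system.
\end{enumerate}
If $\G$ is of Kac type, the state in (\ref{f:mat}) may be taken to be the trace.
\end{theorem}

We first turn a finite presentation into linear data. Suppose that $\mc O(\G)$ is finitely presented. Choose a unitary corepresentation $v$ on $\mathbb C^d$ whose entries generate $\mc O(\G)$ as an algebra. Finite presentability does not depend on the finite generating set. So there is $N\geq1$ such that the relations between the $v_{ij}$ all follow from those of degree at most $N$. Set
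\[ \mc F=\bigoplus_{k=0}^N(\mathbb C^d)^{\otimes k}, \qquad u=\bigoplus_{k=0}^Nv_1v_2\cdots v_k\in\mc B(\mc F)\otimes\mc O(\G), \]
where $v_l$ is $v$ acting on the $l$th tensor factor. Let $\Omega$ be a unit vector in degree $0$. Let $\mc C\subseteq\mc B(\mc F)$ be the $*$-algebra of self-intertwiners of $u$, which contains the projection onto each degree. By Peter--Weyl theory, the slices $(\id\otimes f)(u)$, for $f\in\mc O(\G)^*$, make up the commutant $\mc C'$.

For $\xi\in\mathbb C^d$ let $r(\xi)$ be the right creation operator, which is $\zeta\mapsto\zeta\otimes\xi$ in degrees below $N$, and $0$ in degree $N$. Set $Y_1=\{r(\xi):\xi\in\mathbb C^d\}$. Choose a finite set of projections, other than $0$ and $1$, which spans $\mc C$ and is closed under $p\mapsto1-p$. Let $Y_2,\dots,Y_n$ be the lines which these projections span.

\begin{lemma}\label{lem:fock}
We have $u^*(Y_k\otimes1)u\subseteq Y_k\otimes\mc O(\G)$ for each $k$. Conversely, let a compact quantum group $\HH$ have an action $\alpha$ on $\mc B(\mc F)$, with an implementation $X$ for which every $Y_k$ is invariant. Then there is a unique Hopf $*$-homomorphism $\theta:\mc O(\G)\to\mc O(\HH)$ with $\alpha(x)=(\id\otimes\theta)(u(x\otimes1)u^*)$ for all $x$.
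\end{lemma}
\begin{proof}
In degree $k<N$, the factors $v_1\cdots v_k$ cancel in $u^*(r(\xi)\otimes1)u$, leaving $v_{k+1}^*(r(\xi)\otimes1)$. So with $(\delta_i)$ the standard basis, $u^*(r(\delta_i)\otimes1)u=\sum_jr(\delta_j)\otimes(v^*)_{ji}$. The other $Y_k$ commute with $u$.

For the converse, let $p$ be one of the chosen projections. Then $\gamma(p)=p\otimes g$ and $\gamma(1-p)=(1-p)\otimes g'$ for some $g,g'\in\mc B(L)$. These sum to $1$, so $g=1$. Hence $X$ commutes with $\mc C\otimes1$. In particular it splits by degree, say $X=\bigoplus_kX^{(k)}$, where $X^{(0)}$ is a unitary on $L$. Replacing $X$ by $X(1\otimes X^{(0)})^*$ changes neither $\alpha$ nor the invariant subspaces, so we may assume that $X^{(0)}=1$.

Now $\alpha(|\zeta\rangle\langle\Omega|)=X(|\zeta\rangle\langle\Omega|\otimes1)$ for $\zeta\in\mc F$. So the entries of $X$ lie in $\mc O(\HH)$, and the action equation shows that $X$ is a corepresentation. Set $v'=X^{(1)}$.

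Invariance of $Y_1$ gives a matrix $y$ over $\mc B(L)$ with $\gamma(r(\delta_i))=\sum_jr(\delta_j)\otimes y_{ji}$. In degree $k<N$ this reads $(X^{(k+1)})^*X^{(k)}=y_{k+1}$, with $X^{(k)}$ acting on the first $k$ factors. The case $k=0$ gives $y=v'^*$, and so $X^{(k+1)}=X^{(k)}v'_{k+1}$. By induction, $X=\bigoplus_kv'_1\cdots v'_k$.

Let $P$ be a non-commutative polynomial of degree at most $N$ with $P(v)=0$. Its coefficients define $\chi\in\mc B(\mc F)^*$ with $P(v)=(\chi\otimes\id)(u)$ and $P(v')=(\chi\otimes\id)(X)$. Then $\chi$ vanishes on $\mc C'$. As $X\in\mc C'\otimes\mc O(\HH)$, we get $P(v')=0$. By the choice of $N$, there is a unital homomorphism $\theta$ with $\theta(v_{ij})=v'_{ij}$.

This map respects the coproducts and counits on generators, so it is a Hopf algebra map. It is then $*$-preserving, as the antipodes send $v_{ji}$ to $v_{ij}^*$ and $v'_{ji}$ to $(v'_{ij})^*$. Finally $X=(\id\otimes\theta)(u)$, which gives the formula for $\alpha$. Evaluating that formula at $|\delta_j\rangle\langle\Omega|$ shows that $\theta$ is unique.
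\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:frucht_fin}]
Clearly (\ref{f:mat}) implies (\ref{f:any}). The algebra $\mc O(\qaut(A))$ is defined by the entries of one matrix and their adjoints, subject to finitely many relations; see \cite[Definition~3.7]{bcehpsw} or \cite[Remark~9.10]{daws}. So (\ref{f:any}) implies (\ref{f:fp}).

Assume (\ref{f:fp}), and keep the notation above. For one of the Woronowicz characters $f=f_{\pm1}$, the sign depending on conventions, the positive invertible operator $Q_{\mc F}=(\id\otimes f)(u)$ is such that $x\mapsto u(x\otimes1)u^*$ preserves $\Tr(Q_{\mc F}\,\cdot)$; see \cite[Sections~1.4 and~1.7]{nt}. In the Kac case $Q_{\mc F}=1$. We have $Q_{\mc F}\in\mc C'$, and $Q_{\mc F}=\bigoplus_kQ_0^{\otimes k}$ with $Q_0=(\id\otimes f)(v)$. Hence $Q_{\mc F}Y_kQ_{\mc F}^{-1}=Y_k$ for each $k$.

Set $m=n+5$ and $K=\mc F\otimes\mathbb C^m$. Let $\varphi$ be the state on $\mc B(K)$ whose density $Q$ is a multiple of $Q_{\mc F}\otimes1$. With $(e_{ij})$ the matrix units of $\mathbb M_m$, set
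\[ s_1=\sum_{i<m}e_{i+1,i}, \qquad s_2=e_{3,1}+e_{5,2}. \]
Let $h=\sum_ih_ie_{ii}$ be a non-zero real diagonal matrix of trace zero, to be chosen. Let $S$ be the sum of the following \emph{pieces}: the space $1\otimes\lin\{1,h\}$, the spaces
\[ \mathbb C(1\otimes s_1), \qquad \mathbb C(1\otimes s_2), \qquad Y_k\otimes e_{k+5,1}\quad(1\leq k\leq n), \]
and the adjoints of the latter. View $\mc B(K)$ as $m\times m$ block matrices. Different pieces occupy disjoint sets of positions, and each piece has at most one position in any row or column.

The space $S$ is an operator system with $QSQ^{-1}=S$. By Remark~\ref{rem:BK} we have $S=E_A=S_A$, where $A$ corresponds to $V=SQ^{-1/2}=Q^{-1/2}S$. Theorem~\ref{thm:undir} shows that $A$ is self-adjoint. By Lemma~\ref{lem:fock}, $S$ is invariant for the action $\alpha_\G$ implemented by $u_{13}$. So by Theorem~\ref{thm:action}, $\alpha_\G$ is an action on the graph.

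We now choose $h$. The pieces are mutually orthogonal, as are $1\otimes1$ and $1\otimes h$. So Remark~\ref{rem:BK} gives
\[ A(1)=\sum_{i=1}^m\Big(D_i+c\,\frac{h_i^2}{\Tr(h^2)}\Big)\otimes e_{ii}, \]
where the positive operators $D_i\in\mc B(\mc F)$ and the scalar $c>0$ do not depend on $h$. For $i\neq j$, the function $(h_i^2-h_j^2)/\Tr(h^2)$ is real-analytic and non-constant on the connected set of allowed $h$. Its level sets are therefore closed and nowhere dense. By avoiding finitely many such sets, we can arrange that the $m$ diagonal blocks of $A(1)$ have disjoint spectra. Each $P_i=1\otimes e_{ii}$ is then a spectral projection of $A(1)$.

Let $\alpha$ be an action of a compact quantum group $\HH$ on this graph, and let $X$ implement it on $K$. By Theorem~\ref{thm:action}, $\gamma(S)\subseteq S\otimes\mc B(L)$. As $A(1)$ is fixed by $\alpha$, so is each $P_i$, and thus $\gamma(P_i)=P_i\otimes1$. Each piece is the image of $S$ under a sum of maps $T\mapsto P_iTP_j$, so each piece is invariant.

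In particular, $\gamma(1\otimes s_1)=1\otimes s_1\otimes g$ for some $g\in\mc B(L)$. Cutting down gives $\gamma(1\otimes e_{i+1,i})=1\otimes e_{i+1,i}\otimes g$ for each $i$. Here $g$ is unitary, because $\gamma$ is a $*$-homomorphism fixing the $P_i$. Multiplying,
\[ \gamma(1\otimes s_2)=1\otimes e_{3,1}\otimes g^2+1\otimes e_{5,2}\otimes g^3. \]
As $\mathbb C(1\otimes s_2)$ is invariant, $g^2=g^3$, and so $g=1$. Hence $X$ commutes with $1\otimes\mathbb M_m\otimes1$, and acts only on $\mc F\otimes L$. So $\alpha$ is trivial on $\mathbb M_m$, and restricts to an action on $\mc B(\mc F)$ implemented by $X$. The remaining pieces show that every $Y_k$ is invariant. Lemma~\ref{lem:fock} now gives a unique $\theta$ with $\alpha=(\id\otimes\theta)\alpha_\G$, so $\G=\qaut(A)$.
\end{proof}

As $Q^{-1/2}\in V$, the operator just constructed also has a loop at every vertex, by \cite[Proposition~5.25]{daws}. So it satisfies all the axioms of \cite[Definition~2.4]{daws}.

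\begin{corollary}
Every compact Lie group, every finite quantum group, and the dual of every finitely presented group, is the quantum automorphism group of an operator system in a matrix algebra with its trace. There are compact matrix quantum groups of Kac type which are not the quantum automorphism group of any finite quantum graph.
\end{corollary}
\begin{proof}
The quantum groups listed are of Kac type and have finitely presented Hopf algebras; for Lie groups, use the Hilbert basis theorem.

Now let $G=\mathbb F/N$, with $\mathbb F$ free of finite rank, be a group which is not finitely presented, for example $(\mathbb Z/2)\wr\mathbb Z$. Its dual is a compact matrix quantum group with Hopf algebra $\mathbb C[G]$. The group $N$ is the union of a strictly increasing sequence of normal subgroups $N_k$ of $\mathbb F$. So the kernel of $\mathbb C[\mathbb F]\to\mathbb C[G]$ is the strictly increasing union of the kernels of the maps $\mathbb C[\mathbb F]\to\mathbb C[\mathbb F/N_k]$. It is therefore not finitely generated, and $\mathbb C[G]$ is not finitely presented.
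\end{proof}

\subsection{General quantum graphs}

A \emph{homomorphism} $\HH\to\G$ of locally compact quantum groups may be defined as an action $\rho$ of $\HH$ on $L^\infty(\G)$ with $(\Delta\otimes\id)\rho=(\id\otimes\rho)\Delta$; see \cite{kus, mrw} for equivalent descriptions. An action $\beta$ of $\HH$ is the \emph{restriction along $\rho$} of an action $\alpha$ of $\G$ when $(\alpha\otimes\id)\beta=(\id\otimes\rho)\alpha$.

\begin{theorem}\label{thm:frucht_lc}
Every locally compact quantum group $\G$ is the quantum automorphism group of an undirected quantum graph $(M,\varphi,A)$. That is, $\G$ has an action $\alpha$ on this graph, and each action of a locally compact quantum group $\HH$ on the graph is the restriction of $\alpha$ along a unique homomorphism $\HH\to\G$.
\end{theorem}

The building blocks are Cayley graphs, which were introduced for discrete $\G$ in \cite{was}. Set $N=L^\infty(\G)$, and let $\psi$ be the right Haar weight, so that $\Delta$ is an action preserving $\psi$. Let $\mc Q$ be the set of projections $q\in N$ with $\psi(q)<\infty$.

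\begin{lemma}\label{lem:cayley}
For each projection $q\in N$ there is a projection $f_q\in N\vnten N^\op$ with $f_q(\mu,\nu)=(\nu*\mu R)(q)$. It satisfies condition (\ref{a:e}) of Theorem~\ref{thm:action} for the action $\Delta$, and $\Sigma(f_q)=f_{R(q)}$. If $q\in\mc Q$, its adjacency operator is the restriction of $A_q=(\psi_q\otimes\id)\Delta$. The functionals $\psi_q$, for $q\in\mc Q$, span a dense subspace of $N_*$.
\end{lemma}
\begin{proof}
Let $f_q$ be the result of applying the $*$-isomorphism $y\mapsto R(y)^\op$ to the second leg of $\Delta(R(q))$. Then $f_q(\mu,\nu)=(\mu*\nu R)(R(q))=(\nu*\mu R)(q)$. Comparing these two expressions gives $\Sigma(f_q)=f_{R(q)}$. Also
\[ f_q(\mu*\omega,\nu)=(\nu*\omega R*\mu R)(q)=f_q(\mu,\nu*\omega R), \]
which is condition (\ref{a:e}). If $q\in\mc Q$, and $x$ is in the domain of the adjacency operator, then \eqref{eq:kms} and \eqref{eq:sym} give
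\[ f_q(\mu,\psi_x)=\psi_x(\Delta_{\mu R}(q))=\psi_{\Delta_\mu(x)}(q)=\psi_q(\Delta_\mu(x))=\mu(A_q(x)). \]
Finally, a positive $x$ of finite weight is the increasing limit of positive combinations $x_n$ of its spectral projections lying in $\mc Q$, and $\|\psi_x-\psi_{x_n}\|=\psi(x-x_n)\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:frucht_lc}]
Let $I$ be an infinite cardinal which is at least $|\mc Q|$, regarded as a well-ordered set with least element $0$. There are $|I|$ triples $(i,i',q)\in I\times I\times\mc Q$, and each final segment of $I$ has cardinality $|I|$. So by transfinite recursion we can assign to these triples distinct indices $j=j(i,i',q)>\max(i,i')$. For each triple set
\[ c(i,j)=c(i',j)=q, \qquad c(j,i)=c(j,i')=R(q), \]
and set $c=0$ on all other pairs.

Let $M=\mathbb C\oplus\mathbb C\oplus\ell^\infty(I)\oplus\prod_{i\in I}N$. Write $a$, $b$ and $w_i$ for the minimal projections in the first three summands, and $z_i$ for the unit of the $i$th copy of $N$. Let $\varphi$ be $\psi$ on each copy of $N$, and let it give mass $2$ to $w_0$, and mass $1$ to $a$, $b$ and each other $w_i$. We define $e$ by its blocks $e(y\otimes y'^\op)$, as $y,y'$ run over these central projections:
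\begin{itemize}
\item the block is $y\otimes y'^\op$ when $(y,y')$ or $(y',y)$ is one of $(a,b)$, $(a,w_i)$, $(w_i,w_j)$, or is $(w_i,z_j)$ with $i\leq j$;
\item the block at $(z_i,z_j)$ is $f_{c(i,j)}$;
\item all other blocks are $0$.
\end{itemize}
Let $\alpha$ be $\Delta$ on each copy of $N$, and trivial elsewhere. By Lemma~\ref{lem:cayley} and Theorems~\ref{thm:undir} and~\ref{thm:action}, the graph is undirected, and $\alpha$ is an action on it.

Let $\beta$ be an action of $\HH$ on the graph. By Lemmas~\ref{lem:reducing} and~\ref{lem:impl}, a projection $p$ is fixed by $\beta$ as soon as $\beta(p)\leq p\otimes1$ or $\beta(p)\geq p\otimes1$. Write $w=\sum_iw_i$ and $z=\sum_iz_i$, and write $w_{>i}$, $z_{\geq i}$ and so on for the partial sums.

We first show that $b$ is fixed. We have $A(a+w_0)=b+w+2(a+w+z)\geq2-b$. For a state $\omega\in L^1(\HH)$, the element $y=\beta_\omega(a+w_0)$ is a positive contraction in $\mm$. As $b$ is joined only to $a$,
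\[ b\,\beta_\omega(2-b)\leq b\,\beta_\omega(A(a+w_0))=bA(y)=\varphi(ay)b\leq b. \]
So $b\,\beta_\omega(1-b)=0$ for all such $\omega$. This means that $\beta(b)\geq b\otimes1$, so $b$ is fixed.

For a fixed central projection $y$, let $\mc N(y)$ be the supremum of the supports of $A(x)$, over positive $x\in\mm$ with $x=xy$. For such $x$ and any state $\omega$, the element $\beta_\omega(x)$ is again of this kind. So $\beta_\omega(A(x))=A(\beta_\omega(x))$ is supported in $\mc N(y)$. Hence $\beta(A(x))$ is supported in $\mc N(y)\otimes1$, which gives $\beta(\mc N(y))\leq\mc N(y)\otimes1$. Thus $\mc N(y)$ is fixed. The same holds for $\mc N^c(y)$, defined using the complement $A^c$.

Now $\mc N(b)=a$ and $\mc N(a)=b+w$, so $a$, $w$ and $z$ are fixed. We also have
\[ w\,\mc N^c(z_{\geq i})=w_{>i}, \qquad z\,\mc N(w_{>i})=z_{>i} \qquad (i\in I). \]
For $i>0$, furthermore, $z_{\geq i}=\inf_{j<i}z_{>j}$ and $w_{\geq i}=\inf_{j<i}w_{>j}$. By transfinite induction all these projections are fixed, and hence so is each $w_i$ and each $z_i$. Thus $\beta$ is trivial on the first three summands, and restricts to an action $\beta^i$ on the $i$th copy of $N$.

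Given $i,i'\in I$ and $q\in\mc Q$, let $j=j(i,i',q)$. As $\beta$ commutes with $A$, Lemma~\ref{lem:cayley} and normality give
\begin{equation}\label{eq:twin}
\beta^i_\omega\circ A_q=A_q\circ\beta^j_\omega=\beta^{i'}_\omega\circ A_q \qquad (\omega\in L^1(\HH)).
\end{equation}
Since the $\psi_q$ span a dense subspace of $N_*$, the ranges of the maps $A_q$ span a weak$^*$-dense subspace of $N$. So all the $\beta^i$ equal one action $\rho$. Then \eqref{eq:twin}, and the same density, show that each $\rho_\omega$ commutes with $(\mu\otimes\id)\Delta$ for every $\mu\in N_*$. That is, $(\Delta\otimes\id)\rho=(\id\otimes\rho)\Delta$.

So $\rho$ is a homomorphism $\HH\to\G$, and $\beta$ is the restriction of $\alpha$ along $\rho$. It is unique because $\beta$ determines $(\id\otimes\rho)\Delta$, and the slices $(\mu\otimes\id)\Delta(x)$ span a weak$^*$-dense subspace of $N$.
\end{proof}

\begin{remark}
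The vertex $a$ has infinite degree, so this graph falls outside the integrable setting of \cite{daws2}. The graph is undirected, but we do not claim that it is self-adjoint. If $\G$ is discrete then $M$ is hereditarily atomic, and by Theorem~\ref{thm:action} we may equally describe $\G$ as the quantum automorphism group of the quantum relation $S_A$, together with $\varphi$.
\end{remark}

\end{document}
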